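\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[parfill]{parskip}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem*{remarks*}{Remarks}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\pf}{\mathfrak{p}}

\title[A short proof of the Conrey--Iwaniec theorem]{A short proof of the Conrey--Iwaniec theorem on critical zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\tableofcontents

\section{Introduction}
\label{section:introduction}

Let $K=\Q(\sqrt D)$ be a quadratic field, real or imaginary, of discriminant $D$, and let $\chi\pmod{|D|}$ be its Kronecker symbol. Each character $\psi$ of the class group of $K$ gives the Hecke $L$-function
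\begin{equation}
  \label{eq:1.1}
  L(s,\psi)=\prod_\pf\bigl(1-\psi(\pf)(N\pf)^{-s}\bigr)^{-1}=\sum_n\lambda(n)n^{-s}.
\end{equation}
Its coefficients are majorized by the multiplicative function
\begin{equation}
  \label{eq:1.2}
  \lambda_0(n)=\sum_{d\mid n}\chi(d),
\end{equation}
which is non-negative because $\lambda_0(p^k)=1+\chi(p)+\dots+\chi(p)^k$. The mean value of $\lambda_0$ is $L(1,\chi)$. Hence a small value of
\begin{equation}
  \label{eq:1.3}
  \varepsilon(D)=L(1,\chi)\log|D|
\end{equation}
would make the series \eqref{eq:1.1} sparse, or ``lacunary''. Conrey and Iwaniec \cite{CI} proved an unconditional formula for the number of simple critical zeros of $L(s,\psi)$, with an error term governed by $L(1,\chi)$. Their proof combines Levinson's method with a long analysis of mollified diagonal sums and shifted convolution sums.

In October 2026 OpenAI \cite{O} showed that Landau--Siegel zeros do not exist. By a classical theorem of Hecke, it follows that $\varepsilon(D)$ is bounded away from zero. This bound implies the Conrey--Iwaniec formula in a few lines, so the simplest proofs of the formula now available are the simplest proofs of the bound. All those known to us depend on a zero estimate, or an equivalent rank statement, for polynomials in two or three variables.

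In this note we prove the bound, and with it the formula, without such an estimate. We use the box principle once and then examine a single, suitably chosen, non-zero integer. No determinant, change of basis, auxiliary prime or extension of $K$ is needed. Apart from elementary number theory, we quote only the classical bound \eqref{eq:2.1} for the number of zeros and the estimates of Chebyshev and Mertens,
\begin{equation}
  \label{eq:1.4}
  \sum_{p\le X}\log p\ll X,\qquad \sum_{p\le X}\frac{\log p}{p}=\log X+O(1)\qquad(X\ge1).
\end{equation}

Throughout, $p$ denotes a prime, and all constants implied by $\ll$ and $O$ are absolute. We put $\Oc=\Z[\sqrt D]\subset\C$. For $\theta=u+v\sqrt D\in\Oc$ we write $\theta'=u-v\sqrt D$. The symbol $\partial$ means $\partial/\partial x$.

\section{Statement of Results}
\label{section:results}

Let $N(T)$ count, with multiplicity, the zeros $\beta+i\gamma$ of $L(s,\psi)$ with $0<\beta<1$ and $T<\gamma\le 2T$. Let $N_{00}(T)$ count those among them which are simple and have $\beta=\frac12$. For any real $t$, the number of zeros with $0<\beta<1$ and $|\gamma-t|\le1$ is $\ll\log(|D|(|t|+2))$; see Proposition 5.7 of \cite{IK}. Therefore
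\begin{equation}
  \label{eq:2.1}
  N(T)\ll T\log|D|+T\log T\qquad(T\ge1).
\end{equation}
The following is Theorem 2.1 of \cite{CI}.

\begin{theorem}\label{thm:2.1}
  For every quadratic field $K$, every class group character $\psi$ and every $T\ge1$,
  \begin{equation}
    \label{eq:2.2}
    N_{00}(T)=N(T)+O\left(T\log|D|+(L(1,\chi)\log T)^{1/4}\,T\log T\right).
  \end{equation}
  Moreover, if $\varepsilon=\varepsilon(D)$, $\delta\ge\varepsilon^{1/5}$ and $|D|^{1/\delta}\le T\le|D|^{\delta^4/\varepsilon}$, then
  \begin{equation}
    \label{eq:2.3}
    N_{00}(T)=\{1+O(\delta)\}N(T).
  \end{equation}
  Both implied constants are absolute.
\end{theorem}

We derive it from the next theorem, whose proof occupies Sections \ref{section:frobenius}--\ref{section:L1}.

\begin{theorem}\label{thm:2.2}
  There is an absolute, effective constant $c>0$ such that $\varepsilon(D)\ge c$ for every quadratic field $K$.
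\end{theorem}

\begin{remarks*}
  Theorem \ref{thm:2.2} is known, and only its proof is offered as new. It shows that the error terms in \eqref{eq:2.2} and \eqref{eq:2.3} are never of smaller order than $N(T)$. Thus Theorem \ref{thm:2.1} holds in full, but it does not locate any zero. Likewise, the corollaries in \cite{CI} about sequences with $\varepsilon(D)\to0$ hold because no such sequence exists. Conrey and Iwaniec expected this, since it follows from the Riemann Hypothesis for $L(s,\chi)$.
\end{remarks*}

\section{The Frobenius Method}
\label{section:frobenius}

If $\varepsilon(D)$ were small, nearly all primes in a long range would be inert in $K$. The idea of \cite{O} is to rule this out by constructing a non-zero algebraic integer which the Frobenius congruence forces to be divisible by high powers of the inert primes. In \cite{O}, and in the exposition by Banks \cite{B}, this integer is a determinant over a biquadratic field. It is produced by an interpolation lemma and a greedy choice of monomials. Kerr \cite{K} replaced the determinant by a count of polynomials modulo many prime powers, and the interpolation lemma by Masser's zero estimate.

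Later versions stay inside $K$ and differentiate in one variable; see Green \cite{Gre} and van Dijk \cite{vD}, which we cite through the accounts of Granville \cite{Gra} and Guo \cite{Gu}. These two accounts and \cite{K} are the closest to the present note. Granville and Guo prove a rank statement in two variables by reducing modulo an auxiliary inert prime $q$, substituting $y=x^q$ and counting multiple roots. They then make a triangular change of basis for each inert prime, and finish with a determinant or with the Chinese remainder theorem. These methods give better constants than ours; for instance, \cite{Gra} obtains $\varepsilon(D)\ge\frac15-o(1)$ as $|D|\to\infty$.

From this work we take the comparison of size with divisibility, and the following congruence. The polynomials $(x^p-y)^k$ come from \cite{O}. The form with derivatives appears in \cite{Gra} and \cite{Gu}, and the latter attributes it to \cite{Gre}.

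\begin{lemma}\label{lemma:3.1}
  Let $p$ be odd with $\chi(p)=-1$. Let $f=(x^p-y)^kg$, where $k\ge0$ and $g\in\Z[x,y]$. Then $(\partial^jf)(\theta,\theta')\in p^k\Oc$ for all $j\ge0$ and all $\theta\in\Oc$.
\end{lemma}

\begin{proof}
  By Fermat's theorem and Euler's criterion,
  \[(u+v\sqrt D)^p\equiv u^p+v^pD^{(p-1)/2}\sqrt D\equiv u-v\sqrt D\pmod{p\Oc}.\]
  Hence the value of $x^p-y$ at $(\theta,\theta')$ lies in $p\Oc$. The same is true of $\partial^i(x^p-y)$ for $i\ge1$, since its coefficients are multiples of $p$. By the product rule, $\partial^jf$ is a sum of terms each containing $k$ factors of these kinds.
\end{proof}

We shall apply this lemma to one polynomial for each prime. To prepare for that, we construct a linear functional which kills many monomials, and then select an extremal monomial which it does not kill. Siegel's box principle \cite{S} followed by passage to a first non-vanishing value is a classical pattern in transcendence theory, where auxiliary functionals are also familiar \cite{W}. What appears to be new is its use here, together with the ordering \eqref{eq:5.1} of the monomials.

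\section{An Auxiliary Functional}
\label{section:functional}

Fix an integer $z\ge\max(|D|,z_0)$. Here $z_0\ge3$ is an absolute constant, large enough for the finitely many inequalities in $z$ alone which occur below. The set
\[\Ac=\{u+v\sqrt D:\ u,v\in\Z,\ 1\le u\le z^5,\ 1\le|v|\le z^5\}\]
consists of $z^{10}$ conjugate pairs $\theta\ne\theta'$, and $|\theta|\le z^5(1+\sqrt z)\le z^6$ for all $\theta\in\Ac$.

For $\theta\in\Ac$ and $0\le j<z^8$, take integers $w(\theta,j)$ with
\begin{equation}
  \label{eq:4.1}
  w(\theta,j)=w(\theta',j),\qquad |w(\theta,j)|\le2^{z^9}.
\end{equation}
Thus $z^{18}$ of these weights can be chosen independently. Define a linear functional on $\C[x,y]$, and its moments for integers $a,b\ge0$, by
\begin{equation}
  \label{eq:4.2}
  \Phi(f)=\sum_{\theta\in\Ac}\ \sum_{0\le j<z^8}w(\theta,j)\,(\partial^jf)(\theta,\theta'),\qquad S(a,b)=\Phi(x^ay^b).
\end{equation}
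Each $S(a,b)$ lies in $\Oc$ and is fixed by conjugation, so it is a rational integer.

If $a<z^{19}$ and $b<z^8$, then every derivative $\partial^j(x^ay^b)$ occurring in \eqref{eq:4.2} has absolute value at most $z^{19j+6(a+b)}\le z^{25z^8+6a}$ at $(\theta,\theta')$. There are $2z^{18}$ terms, and $2z^{18+25z^8}\le(3/2)^{z^9}$. Hence
\begin{equation}
  \label{eq:4.3}
  |S(a,b)|\le3^{z^9}z^{6a}\qquad\text{if }a<z^{19},\ b<z^8.
\end{equation}

\begin{lemma}\label{lemma:4.1}
  There are weights satisfying \eqref{eq:4.1} for which
  \begin{align}
    S(a,b)&=0\quad\text{whenever }a<z^9\text{ and }b<z^8,\label{eq:4.4}\\
    S(a_0,0)&\ne0\quad\text{for some }a_0<2z^{18}.\label{eq:4.5}
  \end{align}
\end{lemma}

\begin{proof}
  Let the independent weights range over $1,2,\dots,2^{z^9}$. This gives $2^{z^{27}}$ choices. By \eqref{eq:4.3}, each of the $z^{17}$ moments in \eqref{eq:4.4} takes at most $z^{7z^9}$ values. Since $z^{7z^{26}}<2^{z^{27}}$, two choices give the same values to all these moments. Their difference is not identically zero, and it satisfies \eqref{eq:4.1} and \eqref{eq:4.4}.

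  For these weights pick $w(\eta,i)\ne0$ with $i$ as large as possible, and put
  \[f(x)=(x-\eta)^i\prod_{\theta\in\Ac,\ \theta\ne\eta}(x-\theta)^{z^8}.\]
  In $\Phi(f)$ the term with $(\theta,j)=(\eta,i)$ is non-zero, and every other term vanishes. Thus $\Phi(f)\ne0$. As $f$ is a polynomial in $x$ alone of degree less than $2z^{18}$, we get \eqref{eq:4.5}.
\end{proof}

\section{The Extremal Moment}
\label{section:extremal}

Take the weights of Lemma \ref{lemma:4.1}. Among all pairs with $S(a,b)\ne0$, fix one which minimizes
\begin{equation}
  \label{eq:5.1}
  H(a,b)=(a+1)\exp(b/z^7).
\end{equation}
The minimum exists because $H$ is below any given bound at only finitely many pairs, and by \eqref{eq:4.5} it is at most $2z^{18}$. Hence $a<2z^{18}\le z^{19}$ and $b\le z^7\log(2z^{18})<z^8$. Now \eqref{eq:4.4} forces $a\ge z^9$, and \eqref{eq:4.3} gives
\begin{equation}
  \label{eq:5.2}
  z^9\le a<z^{19},\qquad 1\le|S(a,b)|\le(3z^6)^a.
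\end{equation}

Let $p$ be a prime with $a/z^7<p\le a$ and $\chi(p)=-1$, and put $k=\lfloor a/p\rfloor$. Note that $p>z^2$ is odd and that $pz^7\ge a+1$. For $1\le t\le k$ we have
\[a+1-tp\le(a+1)(1-t/z^7)<(a+1)\exp(-t/z^7).\]
This says that $H(a-tp,b+t)<H(a,b)$, so $S(a-tp,b+t)=0$ by minimality. The binomial theorem then yields
\begin{equation}
  \label{eq:5.3}
  \Phi\bigl((x^p-y)^kx^{a-kp}y^b\bigr)=\sum_{t=0}^k(-1)^t\binom kt S(a-tp,b+t)=S(a,b).
\end{equation}
By Lemma \ref{lemma:3.1} the left side lies in $p^k\Oc$. Therefore $p^k$ divides the rational integer $S(a,b)$. This holds for every such $p$, so \eqref{eq:5.2} implies
\[\sum_{\substack{a/z^7<p\le a\\ \chi(p)=-1}}\Bigl\lfloor\frac ap\Bigr\rfloor\log p\le\log|S(a,b)|\le a\log(3z^6).\]
Replace $\lfloor a/p\rfloor$ by $a/p-1$, divide by $a$, and apply Chebyshev's bound. We obtain
\begin{equation}
  \label{eq:5.4}
  \sum_{\substack{a/z^7<p\le a\\ \chi(p)=-1}}\frac{\log p}p\le6\log z+O(1).
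\end{equation}
By Mertens' estimate, the same sum over all primes in the interval equals $7\log z+O(1)$. None of these primes divides $D$, since they exceed $z^2$. Subtracting \eqref{eq:5.4}, we arrive at the following result.

\begin{proposition}\label{prop:5.1}
  For every integer $z\ge\max(|D|,z_0)$ there is an integer $a$ with $z^9\le a<z^{19}$ such that
  \begin{equation}
    \label{eq:5.5}
    \sum_{\substack{a/z^7<p\le a\\ \chi(p)=1}}\frac{\log p}p\ge\log z-O(1).
  \end{equation}
\end{proposition}

\begin{remarks*}
  The earlier arguments use a range of primes fixed in advance. They must therefore locate the non-vanishing precisely, and this is the task of the zero estimate. Here the primes move with $a$, and the interval $(a/z^7,a]$ has the same logarithmic length wherever it lies. The ordering \eqref{eq:5.1} is suited to this interval, and it turns any bound $a_0\le z^{O(1)}$ into $b\ll z^7\log z$. That is why the one-variable statement \eqref{eq:4.5} is enough.
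\end{remarks*}

\section{Estimating $L(1,\chi)$}
\label{section:L1}

We pass from split primes to $L(1,\chi)$ by Dirichlet's hyperbola method, as is done in \cite{Gra}. The sum of $\chi$ over any interval is at most $|D|$ in absolute value. Let $X\ge|D|$ and $U=\sqrt{|D|X}$. Separating the divisors $d\le U$ from those with $d>U$, we find
\begin{align*}
  \sum_{n\le X}\lambda_0(n)&=\sum_{d\le U}\chi(d)\Bigl\lfloor\frac Xd\Bigr\rfloor+\sum_{m<X/U}\ \sum_{U<d\le X/m}\chi(d)\\
  &=X\sum_{d\le U}\frac{\chi(d)}d+O\Bigl(U+\frac{|D|X}U\Bigr)=L(1,\chi)X+O\bigl(\sqrt{|D|X}\bigr).
\end{align*}
In the last step we used $\sum_{d>U}\chi(d)/d\ll|D|/U$. Partial summation now gives

\begin{lemma}\label{lemma:6.1}
  If $|D|\le X<Y$, then
  \begin{equation}
    \label{eq:6.1}
    \sum_{X<n\le Y}\frac{\lambda_0(n)}n=L(1,\chi)\log\frac YX+O\bigl(\sqrt{|D|/X}\bigr).
  \end{equation}
\end{lemma}

Apply this with $Y=a$ from Proposition \ref{prop:5.1} and $X=a/z^7\ge z^2$. Every term on the left side of \eqref{eq:6.1} is non-negative, and each prime in \eqref{eq:5.5} has $\lambda_0(p)=2$ and $\log p<19\log z$. Hence
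\[7L(1,\chi)\log z+O(z^{-1/2})=\sum_{a/z^7<n\le a}\frac{\lambda_0(n)}n\ge\frac2{19}-O\Bigl(\frac1{\log z}\Bigr).\]
If $z_0$ is large enough, it follows that
\begin{equation}
  \label{eq:6.2}
  L(1,\chi)\log z\ge\frac1{70}.
\end{equation}
We may assume that $z_0$ is an integer and take $z=\max(|D|,z_0)$. Since $|D|\ge3$, this proves Theorem \ref{thm:2.2} with $c=\log3/(70\log z_0)$.

\section{Conclusion}
\label{section:conclusion}

It remains to deduce Theorem \ref{thm:2.1}. By the definitions and \eqref{eq:2.1},
\begin{equation}
  \label{eq:7.1}
  0\le N(T)-N_{00}(T)\le N(T)\ll T\log|D|+T\log T.
\end{equation}
If $1\le T\le|D|$, then $T\log T\le T\log|D|$. If $T>|D|$, then $L(1,\chi)\log T\ge c$ by Theorem \ref{thm:2.2}, so
\[T\log T\le c^{-1/4}(L(1,\chi)\log T)^{1/4}\,T\log T.\]
In both cases \eqref{eq:7.1} gives \eqref{eq:2.2}. Finally, $\delta\ge\varepsilon^{1/5}$ implies $\delta\ge c^{1/5}$, whence
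\[0\le N(T)-N_{00}(T)\le c^{-1/5}\delta N(T).\]
This is \eqref{eq:2.3}, and Theorem \ref{thm:2.1} is proved.

\begin{thebibliography}{Gre}

\bibitem[B]{B} W. D. Banks, \emph{On the OpenAI proof that Landau--Siegel zeros do not exist}, arXiv:2610.15483 (2026).

\bibitem[CI]{CI} J. B. Conrey and H. Iwaniec, \emph{Critical zeros of lacunary $L$-functions}, arXiv:1607.03288 (2016).

\bibitem[Gra]{Gra} A. Granville, \emph{Consequences of ``No Siegel zeros''}, arXiv:2611.40179 (2026).

\bibitem[Gre]{Gre} B. Green, \emph{On Landau--Siegel zeros}, hexagon:2610.00311v2 (2026).

\bibitem[Gu]{Gu} V. Z. Guo, \emph{An explicit elementary proof of no Landau--Siegel zeros}, arXiv:2610.30476 (2026).

\bibitem[IK]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem[K]{K} B. Kerr, \emph{A simpler proof that there are no Landau--Siegel zeros}, arXiv:2610.21099 (2026).

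\bibitem[O]{O} OpenAI, \emph{Uniform exclusion of Landau--Siegel zeros}, preprint, October 1, 2026, github.com/openai/math.

\bibitem[S]{S} C. L. Siegel, \emph{\"Uber einige Anwendungen diophantischer Approximationen}, Abh. Preuss. Akad. Wiss. Phys.-Math. Kl. (1929), no. 1.

\bibitem[vD]{vD} van Dijk, \emph{A Frobenius determinant proof of the non-existence of Landau--Siegel zeros}, hexagon:2610.00409v2 (2026).

\bibitem[W]{W} M. Waldschmidt, \emph{Fonctions auxiliaires et fonctionnelles analytiques I, II}, J. Analyse Math. 56 (1991), 231--279.

\end{thebibliography}

\end{document}
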